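\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\HFK}{HFK}
\DeclareMathOperator{\CFK}{CFK}
\DeclareMathOperator{\rank}{rank}

\title{A short proof of the $\CFK^\infty$ classification of almost $L$-space knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Almost $L$-space knots are the knots whose large Dehn surgeries have Heegaard Floer homology of the second smallest possible rank. Binns showed that the knot Floer complex of such a knot is either the direct sum of a staircase and a box, or an almost staircase. We give a short proof of this theorem. Over $\F[W,Z]$, the homology of the complex is an extension of a monomial ideal by $\F$. The staircase and the box are the free resolutions of these two modules, and there is room for only one arrow between them. As an application we determine the full complexes, diagonal arrows included, of Zou's height four knots.
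\end{abstract}
\maketitle

\section{Introduction}

Heegaard Floer homology, introduced by Ozsv\'ath-Szab\'o~\cite{OSclosed}, assigns to a closed oriented $3$-manifold $Y$ a vector space $\widehat{\HF}(Y)$, which we take over $\F=\Z/2$. If $Y$ is a rational homology sphere then this vector space has Euler characteristic $|H_1(Y;\Z)|$, so that
\[
\rank\widehat{\HF}(Y)-|H_1(Y;\Z)|\in\{0,2,4,\dots\}.
\]
The manifolds for which the difference is zero are the \emph{$L$-spaces}, and a knot in $S^3$ with a positive $L$-space surgery is an \emph{$L$-space knot}. The next case was singled out by Baldwin-Sivek. Write $S^3_n(K)$ for $n$-surgery on $K$ and $g(K)$ for the genus of $K$.

\begin{definition}[\cite{BS}]
A non-trivial knot $K\subset S^3$ is an \emph{almost $L$-space knot} if $\rank\widehat{\HF}(S^3_n(K))=n+2$ for some integer $n\geq 2g(K)-1$.
\end{definition}

Knots have an invariant of their own, the filtered chain homotopy type of the complex $\CFK^\infty(K)$ of Ozsv\'ath-Szab\'o~\cite{OSknot} and Rasmussen~\cite{Ras}. For $L$-space knots this complex is a staircase~\cite{OSlens}. Our purpose is to give a short proof of the corresponding theorem for almost $L$-space knots.

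\begin{theorem}[{Binns~\cite[Theorem 1.3]{Binns}}]\label{main}
If $K$ is an almost $L$-space knot then $\CFK^\infty(K)$ is filtered chain homotopy equivalent to either
\begin{enumerate}[label=(\Alph*)]
\item\label{caseA} the direct sum of a staircase complex and a box complex, or
\item\label{caseB} an almost staircase complex, of type $1$ or of type $2$.
\end{enumerate}
\end{theorem}

Small examples of these complexes appear in Figure~\ref{fig}, and the definitions are in Section~\ref{models}.

\begin{figure}[ht]
\[
\begin{tikzcd}[row sep=1.5em, column sep=1.2em]
a_0 & b_1\arrow[l]\arrow[d] & \\
 & a_1 & b_2\arrow[l]\arrow[d]\\
 & & a_2
\end{tikzcd}
\qquad
\begin{tikzcd}[row sep=1.5em, column sep=1.2em]
v\arrow[d] & e\arrow[l]\arrow[d]\\
t & u\arrow[l]
\end{tikzcd}
\qquad
\begin{tikzcd}[row sep=1.5em, column sep=1.2em]
a_0 & b_1\arrow[l]\arrow[dl]\arrow[dd] & \\
v\arrow[d] & & b_2\arrow[ll]\arrow[dl]\arrow[d]\\
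t & u\arrow[l] & a_2
\end{tikzcd}
\qquad
\begin{tikzcd}[row sep=1.5em, column sep=1.2em]
 & v\arrow[dl]\arrow[dd] & e\arrow[l]\arrow[d]\\
a_0 & & u\arrow[ll]\arrow[dl]\\
 & a_1 &
\end{tikzcd}
\]
\caption{From left to right: a staircase, a box, and almost staircases of types $1$ and $2$. Horizontal and vertical lengths are the exponents of $W$ and $Z$.}\label{fig}
\end{figure}

The proof in~\cite[Sections 4--6]{Binns} follows the inductive scheme of~\cite{OSlens}. It finds the rank of $\widehat{\HFK}(K)$ in each Alexander grading from a family of exact triangles and sorts the possible Maslov gradings into eight cases. It then builds the differential case by case, removing unwanted arrows by changes of basis. Zou~\cite{Zou} has recently systematized and extended this method. We know of no other proof.

We instead regard the complex as a free module over $\F[W,Z]$ and begin with its homology. There are three steps.
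\begin{enumerate}
\item For any knot, the homology modulo torsion is a monomial ideal, and its free resolution is a staircase.
\item For an almost $L$-space knot, the torsion lies in Alexander grading zero. Since $W$ and $Z$ change that grading, they kill the torsion. The torsion is therefore $\F$, and its free resolution is a box.
\item Lifting the generators of the two resolutions to the knot Floer complex produces at most one extra arrow, of length zero. If the arrow is absent we are in case~\ref{caseA}. If it is present we cancel it, and its two possible directions give the two types of almost staircase.
\end{enumerate}
The argument never computes $\widehat{\HFK}(K)$ and treats all genera at once. From Floer theory it uses only $\HF^\infty(S^3)$, conjugation symmetry, and the large surgery formula.

The use of free resolutions here is not new. Borodzik-Liu-Zemke~\cite{BLZ} pointed out that the staircase of an $L$-space knot is a free resolution of its homology, and Chen-Zemke-Zhou~\cite[Section 5]{CZZ} recovered the staircase theorem from this point of view. Hendricks-Stoffregen-Zemke~\cite[Section 3.2]{HSZ} showed, by homological perturbation, that every link Floer complex is a deformation of a free resolution of its homology. Proposition~\ref{twist} is an explicit instance of their principle, which we prove directly. Its two smallest cases, the figure eight knot and the left handed trefoil, are the complexes compared in~\cite[Section 2.4]{BLZ}. Our contribution is to observe that step (2) brings almost $L$-space knots within reach of these ideas, and to carry out step (3) by hand.

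The same argument handles the next rank. Zou calls $K$ a \emph{height four knot} if $\rank\widehat{\HF}(S^3_n(K))=n+4$ for some integer $n\geq 2g(K)-1$. The horizontal and vertical arrows of $\CFK^\infty(K)$ for such knots are classified in~\cite{Zou}, where the diagonal arrows are left open. We determine the whole complex.

\begin{theorem}\label{four}
If $K$ is a height four knot then $\CFK^\infty(K)$ is filtered chain homotopy equivalent to a complex obtained from the direct sum of a staircase and two boxes by adding at most two arrows of length zero.
\end{theorem}

The possible arrows are listed in Proposition~\ref{fourlist}. At the following rank the torsion can occupy the Alexander gradings $-1,0,1$, and step (2) no longer applies.

\begin{question}
Which complexes arise when $\rank\widehat{\HF}(S^3_n(K))=n+6$ and $W$ and $Z$ act non-trivially on the torsion?
\end{question}

Section~\ref{review} fixes conventions and recalls the background. Steps (1) and (2) occupy Section~\ref{homology}. Section~\ref{chain} contains step (3) and completes the proof of Theorem~\ref{main}. Theorem~\ref{four} is proved in Section~\ref{applications}.

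\section{A Review of Knot Floer Homology}\label{review}

\subsection{The knot Floer complex over $\F[W,Z]$}

Let $R=\F[W,Z]$ and $U=WZ$. We give $R$ a Maslov grading $M$ and an Alexander grading $A$ by placing $W$ in bigrading $(M,A)=(-2,-1)$ and $Z$ in bigrading $(0,1)$. Distinct monomials then have distinct bigradings. A \emph{complex} will mean a finitely generated free bigraded $R$-module with an $R$-linear differential of bidegree $(-1,0)$. Chain maps are $R$-linear and preserve the bigrading, homotopies have bidegree $(1,0)$, and all elements that we choose are homogeneous.

Recall that $\CFK^\infty(K)$ has a finite basis over $\F[U,U^{-1}]$, and that if $x$ is a basis element then $U^ax$ has filtration level $(i,j)=(-a,A(x)-a)$. Let $C(K)$ be the free $R$-module on this basis. We make it a complex by recording an arrow from $x$ to $U^ay$, of horizontal length $a$ and vertical length $b=A(x)-A(y)+a$, as a term $W^aZ^by$ of $\partial x$. Setting $Z=1$ and inverting $W$ recovers $\CFK^\infty(K)$. This operation turns homotopy equivalences of complexes into filtered chain homotopy equivalences, because the exponents of $W$ and $Z$ record the drops in $i$ and $j$. It is thus enough to work with $C(K)$.

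The summand $C_s$ of $C(K)$ in Alexander grading $s$ is a finitely generated free complex over $\F[U]$. It is the subcomplex $\{i\leq0,\ j\leq s\}$ of $\CFK^\infty(K)$, and $C_s/UC_s$ is the subquotient $\{\max(i,j-s)=0\}$ usually denoted $\widehat{A}_s$. We use the following standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $U^{-1}H_*(C(K))\cong\F[W^{\pm1},Z^{\pm1}]$ as bigraded $R$-modules. This restates the isomorphism $H_*(\CFK^\infty(K))\cong\HF^\infty(S^3)\cong\F[U,U^{-1}]$, with generator in Maslov grading zero~\cite{OSknot}.
\item\label{F2} $C(K)$ is homotopy equivalent to the complex obtained from it by exchanging $W$ with $Z$ and replacing each bigrading $(M,A)$ by $(M-2A,-A)$~\cite[Section 3.5]{OSknot}.
\item\label{F3} If $K$ is non-trivial and $n\geq 2g(K)-1$ then
\[
\widehat{\HF}(S^3_n(K))\cong\bigoplus_{-n/2<s\leq n/2}H_*(\widehat{A}_s).
\]
Moreover $H_*(\widehat{A}_s)\cong\F$ for $|s|\geq g(K)$. See~\cite[Sections 4 and 5]{OSknot} and~\cite{OSinteger}, or the summary in~\cite[Section 2.1]{BS}.
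\end{enumerate}

\subsection{Staircases, boxes and almost staircases}\label{models}

Generators whose differentials are not listed below are cycles.

\begin{definition}\label{staircase}
A \emph{staircase} is a complex $S$ with basis $a_0,\dots,a_\ell,b_1,\dots,b_\ell$, where $\ell\geq0$, and differential
\[
\partial b_k=W^{p_k}a_{k-1}+Z^{q_k}a_k
\]
for some positive integers $p_k,q_k$. It is \emph{symmetric} if $A(a_k)=-A(a_{\ell-k})$ and $p_k=q_{\ell+1-k}$ for all $k$.
\end{definition}

In any staircase
\begin{equation}\label{order}
A(a_0)>A(b_1)>A(a_1)>\dots>A(b_\ell)>A(a_\ell).
\end{equation}
A symmetric staircase therefore has exactly one generator of Alexander grading zero. This \emph{middle generator} is $a_N$ if $\ell=2N$ and $b_N$ if $\ell=2N-1$.

\begin{definition}
A \emph{box} is a complex $B$ with basis $t,u,v,e$ and differential
\[
\partial u=Wt,\qquad\partial v=Zt,\qquad\partial e=Zu+Wv.
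\]
\end{definition}

This is the Koszul complex of $(W,Z)$, so $H_*(B)\cong R/(W,Z)=\F$, generated by $t$. Note that $e$ and $t$ have the same bigrading.

\begin{definition}\label{almost}
An \emph{almost staircase} is obtained from a symmetric staircase by replacing the middle generator with three new generators, in one of two ways.
\begin{itemize}
\item \emph{Type $1$}, for $\ell=2N$. Replace $a_N$ with $t,u,v$, where $\partial u=Wt$ and $\partial v=Zt$. Substitute $Zu+Wv$ for $a_N$ wherever it occurs in the differential.
\item \emph{Type $2$}, for $\ell=2N-1$. Replace $b_N$ with $u,v,e$, where $\partial u=W\rho$, $\partial v=Z\rho$ and $\partial e=Zu+Wv$. Here $\rho=W^{p_N}a_{N-1}+Z^{q_N}a_N$.
\end{itemize}
\end{definition}

These are the complexes of~\cite[Section 2.3 and Figures 1--4]{Binns}, which are restated in~\cite[Section 2.1]{BZ}. In type $1$, the generators in~\cite[Figure 3]{Binns} are
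\[
(z,x_{-1},x_1)=(t,u,v),\qquad x_{\pm(k+1)}=a_{N\pm k},\qquad y_{-k}=b_{N+1-k},\qquad y_k=b_{N+k},
\]
and in type $2$ those in~\cite[Figure 4]{Binns} are
\[
(z,y_{-1},y_1)=(e,u,v),\qquad x_{-k}=a_{N-k},\qquad x_k=a_{N-1+k},\qquad y_{\pm(k+1)}=b_{N\pm k},
\]
with $k\geq1$ in both cases.

\subsection{Homotopy equivalences}

We include the proofs of two familiar facts.

\begin{lemma}\label{algebra}
\leavevmode
\begin{enumerate}
\item Let $x,y$ be basis elements of a complex $E$ such that $y$ has coefficient $1$ in $\partial x$. Then $E$ is homotopy equivalent to its quotient by $x$ and $\partial x$, which is free on the remaining basis elements.
\item A chain map of complexes which is an isomorphism on homology is a homotopy equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Replacing $y$ by $\partial x$ gives another basis, and $E'=Rx\oplus R\,\partial x$ is a contractible subcomplex. Let $h(w)=\lambda(w)x$, where $\lambda(w)$ is the coefficient of $y$ in $w$. The chain map $\partial h+h\partial$ takes values in $E'$ and fixes $x$ and $\partial x$. Hence $E'$ is a direct summand of $E$.

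(2) The mapping cone $E$ is acyclic, and we must show that it is contractible. The long exact sequences for multiplication by $W$ on $E$ and by $Z$ on $E/WE$ show that $E/(W,Z)E$ is acyclic. So if $E\neq0$, some coefficient of its differential equals $1$. Apply (1) and induct on the rank.
\end{proof}

\section{The homology of almost $L$-space knots as an $\F[W,Z]$-module}\label{homology}

Let $H=H_*(C(K))$. Let $T\subset H$ be the submodule of elements killed by a power of $U$, and let $I=H/T$. In this section we identify $I$ and $T$. The first lemma holds for every knot. It amounts to the usual resolution of a monomial ideal in two variables~\cite[Chapter 3]{MS}.

\begin{lemma}\label{ideal}
There is a symmetric staircase $S$ with $H_*(S)\cong I$ as bigraded $R$-modules. The classes of $a_0,\dots,a_\ell$ correspond to generators $m_0,\dots,m_\ell$ of $I$.
\end{lemma}

\begin{proof}
By~\ref{F1}, $I$ is a non-zero bigraded submodule of $\F[W^{\pm1},Z^{\pm1}]$, so it is spanned by monomials. It is finitely generated because $R$ is Noetherian. Its minimal monomial generators $m_k=W^{\alpha_k}Z^{\beta_k}$ can be ordered so that
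\[
\alpha_0<\dots<\alpha_\ell,\qquad\beta_0>\dots>\beta_\ell.
\]
Let $S$ be the staircase with $p_k=\alpha_k-\alpha_{k-1}$ and $q_k=\beta_{k-1}-\beta_k$, and with $a_k$ in the bigrading of $m_k$. By~\ref{F2}, $W^\alpha Z^\beta\in I$ if and only if $W^\beta Z^\alpha\in I$. Thus $\alpha_k=\beta_{\ell-k}$, and $S$ is symmetric.

Consider the chain map $S\to I$ given by $a_k\mapsto m_k$ and $b_k\mapsto0$. Over $\F$, the complex $S$ is a direct sum of pieces indexed by the monomials $m=W^\alpha Z^\beta$. The piece for $m$ is spanned by
\[
W^{\alpha-\alpha_k}Z^{\beta-\beta_k}a_k\qquad\text{and}\qquad W^{\alpha-\alpha_k}Z^{\beta-\beta_{k-1}}b_k,
\]
for those $k$ for which the exponents are non-negative. The indices $k$ for which $a_k$ contributes form an interval, which is non-empty exactly when $m\in I$. Moreover $b_k$ contributes exactly when $a_{k-1}$ and $a_k$ both do. So the piece is zero if $m\notin I$. If $m\in I$ it is the cellular chain complex of a path, each vertex of which maps to $m$. Hence $H_*(S)\to I$ is an isomorphism.
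\end{proof}

The hypothesis on $K$ enters only through the next lemma.

\begin{lemma}\label{torsion}
If $K$ is an almost $L$-space knot then $T\cong\F$, supported in Alexander grading zero, and $WT=ZT=0$.
\end{lemma}

\begin{proof}
Let $T_s$ be the part of $T$ in Alexander grading $s$. By~\ref{F1} and the structure theorem for $\F[U]$-modules, $H_*(C_s)\cong\F[U]\oplus T_s$, where $T_s$ is a direct sum of some number $r_s$ of modules $\F[U]/(U^d)$ with $d\geq1$. The long exact sequence for multiplication by $U$ on $C_s$ gives $\rank H_*(\widehat{A}_s)=1+2r_s$. By~\ref{F3} and~\ref{F2}, every non-trivial knot therefore satisfies
\begin{equation}\label{count}
\rank\widehat{\HF}(S^3_n(K))=n+2\sum_{s\in\Z}r_s\quad\text{for }n\geq2g(K)-1,\qquad\text{and}\qquad r_s=r_{-s}.
\end{equation}
For an almost $L$-space knot the sum is $1$. Hence $r_0=1$ and $T_s=0$ for $s\neq0$. Now $WT_0\subset T_{-1}=0$ and $ZT_0\subset T_1=0$. In particular $U$ kills the cyclic module $T_0$, so $T=T_0\cong\F$.
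\end{proof}

\section{The filtered chain homotopy type}\label{chain}

Let $K$ be an almost $L$-space knot, and let $S$ be the staircase of Lemma~\ref{ideal}. Let $B$ be a box, graded so that $t$ has the bigrading of the generator of $T$. Then $H_*(S)\cong I$ and $H_*(B)\cong T$, and $A(t)=A(e)=0$.

\begin{proposition}\label{twist}
$C(K)$ is homotopy equivalent to one of the following complexes:
\begin{enumerate}[label=(\roman*),start=1]
\item\label{t0} $S\oplus B$;
\item\label{t1} $S\oplus B$ with the term $a_N$ added to $\partial e$, where $\ell=2N$;
\item\label{t2} $S\oplus B$ with the term $t$ added to $\partial b_N$, where $\ell=2N-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each generator $x$ of $S\oplus B$ we choose an element $\tilde x\in C(K)$ of the same bigrading. To begin, let $\tilde a_k$ be a cycle whose class maps to $m_k\in I$, and let $\tilde t$ be a cycle representing the generator of $T$. The classes of these cycles generate $H$.

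\emph{Lifting the staircase.} The class of the cycle $W^{p_k}\tilde a_{k-1}+Z^{q_k}\tilde a_k$ maps to zero in $I$, so it lies in $T$. Hence there are $\tilde b_k\in C(K)$ and $\epsilon_k\in\F$ with
\begin{equation}\label{liftb}
\partial\tilde b_k=W^{p_k}\tilde a_{k-1}+Z^{q_k}\tilde a_k+\epsilon_k\tilde t.
\end{equation}

\emph{Lifting the box.} Since $WT=ZT=0$, there are $\tilde u,\tilde v\in C(K)$ with
\begin{equation}\label{liftuv}
\partial\tilde u=W\tilde t,\qquad\partial\tilde v=Z\tilde t.
\end{equation}
Then $Z\tilde u+W\tilde v$ is a cycle. It lies in Maslov grading $M(t)-1$, where $T$ vanishes, so it is homologous to an $R$-linear combination of the $\tilde a_k$. That is, there is $\tilde e\in C(K)$ with
\begin{equation}\label{lifte}
\partial\tilde e=Z\tilde u+W\tilde v+\sum_k\eta_k\tilde a_k,
\end{equation}
where each $\eta_k$ is zero or a monomial. If $\eta_k$ is divisible by $Z$, absorb the term $\eta_k\tilde a_k$ by adding $(\eta_k/Z)\tilde a_k$ to $\tilde u$. Otherwise, if $\eta_k$ is divisible by $W$, absorb it by adding $(\eta_k/W)\tilde a_k$ to $\tilde v$. These changes preserve~\eqref{liftuv} because $\tilde a_k$ is a cycle. We may thus assume that every $\eta_k$ lies in $\F$.

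By homogeneity, $\epsilon_k\neq0$ forces $A(b_k)=0$, and $\eta_k\neq0$ forces $A(a_k)=0$. Only the middle generator of $S$ has Alexander grading zero. So at most one of all the $\epsilon_k$ and $\eta_k$ is non-zero, and equations~\eqref{liftb}--\eqref{lifte}, with the tildes removed, describe one of~\ref{t0}--\ref{t2}. Call it $D$. We have $\partial^2=0$ on $D$, because the added term is a cycle and neither $e$ nor any $b_k$ occurs in the differential of a generator.

\emph{Comparing homology.} By construction $x\mapsto\tilde x$ defines a chain map $\phi\colon D\to C(K)$. The generators $a_k$ and $t$ are cycles in $D$ whose images generate $H$, so $\phi_*$ is surjective. One of $S$ and $B$ is a subcomplex of $D$, with the other as quotient. Hence, in each bigrading,
\[
\dim H_*(D)\leq\dim H_*(S)+\dim H_*(B)=\dim I+\dim T=\dim H<\infty.
\]
It follows that $\phi_*$ is an isomorphism, and $\phi$ is a homotopy equivalence by Lemma~\ref{algebra}(2).
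\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Case~\ref{t0} of Proposition~\ref{twist} is case~\ref{caseA} of the theorem. In the other two cases we cancel the added arrow using Lemma~\ref{algebra}(1). In case~\ref{t1} the cancellation sets $e=0$ and $a_N=Zu+Wv$, which gives an almost staircase of type $1$. In case~\ref{t2} it sets $b_N=0$ and $t=W^{p_N}a_{N-1}+Z^{q_N}a_N$, which gives an almost staircase of type $2$.
\end{proof}

\begin{remark}
The proof also shows that the staircase is symmetric, that its steps have positive length, and that the box has $A(t)=0$. With these normalizations the three outcomes are mutually exclusive. Indeed, $\widehat{\HFK}(K)=H_*(C(K)/(W,Z))$ has rank three in Alexander grading zero in case~\ref{caseA}. For an almost staircase it has rank one there, in odd Maslov grading for type $1$ and in even Maslov grading for type $2$.
\end{remark}

\section{An application to height four knots}\label{applications}

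We finish by proving a more precise form of Theorem~\ref{four}. Let $S$ be a staircase, and let $B$ and $B'$ be boxes with generators $t,u,v,e$ and $t',u',v',e'$. For distinct summands $X,Y$ of $S\oplus B\oplus B'$, write $X\Rightarrow Y$ for an added arrow of length zero from a generator $b_k$, $e$ or $e'$ of $X$ to a generator $a_k$, $t$ or $t'$ of $Y$. Such an arrow preserves the Alexander grading, so by~\eqref{order} it is determined by $X$ and $Y$.

\begin{proposition}\label{fourlist}
Let $K$ be a height four knot. Then $C(K)$ is homotopy equivalent to a complex $S\oplus B\oplus B'$, with $S$ symmetric and $A(t)=-A(t')$, to which either no arrows or one of the following configurations has been added.
\begin{enumerate}
\item If $A(t)\neq0$: \quad $B\Rightarrow S\Leftarrow B'$ \ or \ $B\Leftarrow S\Rightarrow B'$.
\item If $A(t)=0$: \quad $B\Rightarrow S$, \ $S\Rightarrow B$, \ $B\Rightarrow B'$, \ $B'\Rightarrow B\Rightarrow S$ \ or \ $S\Rightarrow B\Rightarrow B'$.
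\end{enumerate}
\end{proposition}

\begin{proof}
The unknot does not have height four, so~\eqref{count} applies. It gives either $r_0=2$, or $r_s=r_{-s}=1$ for some $s>0$, with all other $r_j$ zero. In neither case does $T$ occupy two consecutive Alexander gradings. Hence $WT=ZT=0$, and $T$ has a homogeneous $\F$-basis of two elements with opposite Alexander gradings. Take one box for each of them, and take $S$ from Lemma~\ref{ideal}.

Lift the generators of $S$, $B$ and $B'$ as in the proof of Proposition~\ref{twist}. The last term of~\eqref{liftb} is now an $\F$-linear combination of $\tilde t$ and $\tilde t'$. Equation~\eqref{lifte} may acquire a term $\tilde t'$, and its analogue for $\tilde e'$ may acquire a term $\tilde t$. We obtain a complex $D$, which is $S\oplus B\oplus B'$ with some arrows $X\Rightarrow Y$ added, and a chain map $D\to C(K)$ which is surjective on homology. Provided that these arrows form no oriented cycle among the three summands, $D$ has a filtration by subcomplexes whose successive quotients are $S,B,B'$ in some order. The same dimension count then shows that $D\simeq C(K)$.

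Suppose that $A(t)=s\neq0$. No arrow joins the two boxes, and at most one joins each box to $S$. So there is no cycle, and $D\simeq C(K)$. The complex $D$ has equally many generators in Alexander gradings $s$ and $-s$, and an added arrow lowers the rank of $H_*(D/(W,Z))$ by two in its own Alexander grading. By~\ref{F2}, either both arrows are present or neither is. Since $S$ is symmetric, they both enter $S$ or both leave it. This proves (1).

Suppose that $A(t)=0$. Label each summand by the Maslov grading of its generators of Alexander grading zero. Every added arrow lowers the label by one. So there is no cycle, $D\simeq C(K)$, and there are at most two arrows. Arrows cannot both enter and leave $S$, since they meet it in its middle generator. Up to exchanging $B$ and $B'$, there are only four configurations not listed in (2). In each of them a homogeneous change of basis removes one arrow.
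\begin{itemize}
\item For $B\Rightarrow S\Leftarrow B'$ and for $B\Leftarrow S\Rightarrow B'$, add to each generator of $B'$ the corresponding generator of $B$.
\item For $S\Leftarrow B\Rightarrow B'$, add $t'$ to $a_N$. If $N>0$, also add $Z^{q_N-1}v'$ to $b_N$ and $W^{p_{N+1}-1}u'$ to $b_{N+1}$.
\item For $S\Rightarrow B\Leftarrow B'$, add $b_N$ to $e'$, add $Z^{q_N-1}a_N$ to $u'$, and add $W^{p_N-1}a_{N-1}$ to $v'$.
\end{itemize}
A single arrow remains, which proves (2).
\end{proof}

Cancelling the added arrows by Lemma~\ref{algebra}(1) gives a reduced model for $\CFK^\infty(K)$ in which every arrow, diagonal or not, is explicit.

\begin{thebibliography}{OS04b}

\bibitem[BS24]{BS} J.~A. Baldwin and S.~Sivek, \emph{Characterizing slopes for $5_2$}, J. Lond. Math. Soc. (2) \textbf{109} (2024), arXiv:2209.09805.

\bibitem[Bin23]{Binns} F.~Binns, \emph{The $\CFK^\infty$ type of almost $L$-space knots}, arXiv:2303.07249.

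\bibitem[BZ23]{BZ} F.~Binns and H.~Zhou, \emph{$(1,1)$ almost L-space knots}, arXiv:2304.11475.

\bibitem[BLZ22]{BLZ} M.~Borodzik, B.~Liu and I.~Zemke, \emph{Lattice homology, formality, and plumbed L-space links}, arXiv:2210.15792.

\bibitem[CZZ24]{CZZ} D.~Chen, I.~Zemke and H.~Zhou, \emph{L-space satellite operators and knot Floer homology}, arXiv:2412.05755.

\bibitem[HSZ26]{HSZ} K.~Hendricks, M.~Stoffregen and I.~Zemke, \emph{Link Floer homology, nonformality, and the Borromean rings}, arXiv:2608.25295.

\bibitem[MS05]{MS} E.~Miller and B.~Sturmfels, \emph{Combinatorial commutative algebra}, Graduate Texts in Mathematics 227, Springer, 2005.

\bibitem[OS04a]{OSknot} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004), 58--116.

\bibitem[OS04b]{OSclosed} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and topological invariants for closed three-manifolds}, Ann. of Math. (2) \textbf{159} (2004), 1027--1158.

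\bibitem[OS05]{OSlens} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology \textbf{44} (2005), 1281--1300.

\bibitem[OS08]{OSinteger} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and integer surgeries}, Algebr. Geom. Topol. \textbf{8} (2008), 101--153.

\bibitem[Ras03]{Ras} J.~Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003.

\bibitem[Zou26]{Zou} S.~Zou, \emph{Knot Floer complexes of generalized L-space knots}, arXiv:2610.35305.

\end{thebibliography}

\end{document}
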